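# Model completions by translation: a short proof of the Metcalfe–Reggio theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Metcalfe and Reggio proved that the theory of a universal class of algebras has a model completion if and only if the class has the amalgamation, variable projection and conservative model extension properties. We give a proof that constructs no model of the completion. Reading "there is" as "there is, in some extension" translates every formula into a quantifier-free one, and the formulas with valid translations form the model completion. We also give short proofs of three related theorems of Metcalfe and Reggio on varieties.

## 1. The theorem and its history

Fix an algebraic language with at least one constant, and a class $\mathsf K$ of algebras. Tuples are finite, and *extension* always means extension in $\mathsf K$. A *system* is a finite conjunction of equations. If $\psi$ is a conjunction of literals, $\psi^+$ is the system of its unnegated equations. We write $\alpha\Rightarrow\beta$ for $\mathsf K\models\alpha\to\beta$.

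The three properties are as follows.

**Amalgamation (AP).** For any embeddings $f\colon A\to B$ and $g\colon A\to C$ in $\mathsf K$, there are embeddings $h\colon B\to D$ and $k\colon C\to D$ in $\mathsf K$ with $hf=kg$.

**Variable projection (VPP).** For every system $\varphi(\bar x,y)$ there is a quantifier-free $\xi(\bar x)$ such that $\varphi\Rightarrow\xi$, and $\xi\Rightarrow\varepsilon$ for every equation $\varepsilon(\bar x)$ with $\varphi\Rightarrow\varepsilon$.

**Conservative model extension (CMEP).** For every conjunction of literals $\psi(\bar x,y)$ there is a quantifier-free $\chi(\bar x)$ such that:

1. $\psi\Rightarrow\chi$;
2. if $A\in\mathsf K$ is generated by $\bar a$, and $\bar a$ satisfies $\chi$ and every equation $\varepsilon(\bar x)$ with $\psi^+\Rightarrow\varepsilon$, then $\psi(\bar a,y)$ has a solution in an extension of $A$.

**Theorem 1** (Metcalfe–Reggio [MR, Theorem 3.2]). *Let $\mathsf K$ be a universal class of algebras. Then $\mathrm{Th}(\mathsf K)$ has a model completion if and only if $\mathsf K$ has AP, VPP and CMEP.*

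### Previous work

Wheeler [W] proved the corresponding theorem for classes with finite presentations. Ghilardi and Zawadowski [GZ], and van Gool, Metcalfe and Tsinakis [GMT], gave criteria for varieties. Millar [M] and Calvanese et al. [CGGMR] characterized the existence of a model completion by uniform quantifier-free interpolation.

I know two earlier routes to the sufficiency half of Theorem 1: the proof in [MR], and a reduction to the interpolation criterion as proved in [CGGMR]. Both write down a scheme of extension axioms, and must then enlarge a given algebra to a model of such axioms.

That enlargement has to treat all tuples, including those adjoined along the way. Adjoining finitely many elements does not suffice, since for linear orders one of the axioms asserts density. In [MR] this step is compressed into the words "by repeatedly applying". In [CGGMR] it is written out as a transfinite chain of extensions, iterated $\omega$ times.

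### What is new

* The proof in Section 2 removes the axiom scheme and the chain construction. In their place we check that a translation respects one axiom and one rule of first-order logic. For necessity, a single formula yields all three properties.
* Sufficiency is proved for every class closed under isomorphic images and subalgebras, with $\mathrm{Th}(\mathsf K)$ replaced by the universal theory of $\mathsf K$. Closure under ultraproducts or unions of chains is not needed.
* Section 3, which is not needed for Theorem 1, gives short proofs of Theorems 4.5, 5.7 and 6.6 of [MR]. It removes the congruence extension hypothesis from Theorem 5.7.

The formula in Step 1 below, and its use with amalgamation, come from [MR]. The necessity argument uses standard ideas. Letting quantifiers range over extensions is familiar from Robinson's infinite forcing [R] and Linnebo's potentialist translation [L]. Interpreting quantifiers by uniform interpolants and then checking the rules of deduction is Pitts's method for intuitionistic propositional logic [P]. No result of [MR], [M] or [CGGMR] is assumed.

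### Background

Besides compactness and diagrams, we use two textbook facts. Free variables in the members of a theory are read universally, and $\forall$ abbreviates $\neg\exists\neg$.

**Fact A** [CK, §3.5]. A theory $T^*$ is a model completion of a universal theory $T$ if and only if $T^*$ has quantifier elimination and the same universal consequences as $T$. In that case every model of $T^*$ is a model of $T$, and every model of $T$ extends to a model of $T^*$.

This is also the starting point of [MR], and is often taken as the definition.

**Fact B** (completeness [S, §§2.6, 4.2]). Every consequence of a theory can be derived from it using tautological inference, the quantifier-free equality axioms, and:

* the *axiom* $\varphi(t/y)\to\exists y\,\varphi$, where the term $t$ is substitutable for $y$ in $\varphi$;
* the *rule* from $\varphi\to\theta$ to $(\exists y\,\varphi)\to\theta$, where $y$ is not free in $\theta$.

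## 2. Proof of Theorem 1

Call a quantifier-free condition $\delta(\bar a,\bar y)$ with parameters in $A$ *solvable over $A$* if it has a solution in some extension of $A$. We use throughout that a quantifier-free statement about elements of $A$ has the same truth value in every extension of $A$.

### Sufficiency

Let $\mathsf K$ be closed under isomorphic images and subalgebras, and have AP, VPP and CMEP.

**Step 1.** *For every quantifier-free $\delta(\bar x,y)$ there is a quantifier-free formula $\Diamond_y\delta$ in the variables $\bar x$ such that, for all $A\in\mathsf K$ and $\bar a$ in $A$,*

$$A\models(\Diamond_y\delta)(\bar a)\quad\text{if and only if}\quad\delta(\bar a,y)\text{ is solvable over }A.$$

A disjunction is solvable exactly when one of its disjuncts is. So we may assume that $\delta$ is a conjunction of literals. Take $\xi$ from VPP for $\delta^+$ and $\chi$ from CMEP for $\delta$, and put $\Diamond_y\delta=\xi\mathbin{\&}\chi$.

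The "if" part holds because $\delta\Rightarrow\xi\mathbin{\&}\chi$. Conversely, let $\bar a$ satisfy $\xi\mathbin{\&}\chi$. By the choice of $\xi$, it satisfies every equation in $\bar x$ implied by $\delta^+$. So CMEP gives a solution in an extension $B$ of the subalgebra $\langle\bar a\rangle$. Amalgamate $A$ and $B$ over $\langle\bar a\rangle$.

**Step 2.** Fix a choice of $\Diamond_y\delta$ for each $\delta$ and $y$, taking for $\bar x$ the variables of $\delta$ other than $y$. For any formula $\varphi$, obtain $\varphi^\flat$ by replacing each $\exists y$ with $\Diamond_y$, from the inside out. Thus $\flat$ fixes quantifier-free formulas, commutes with connectives, and satisfies

$$(\exists y\,\varphi)^\flat=\Diamond_y(\varphi^\flat).$$

The formula $\varphi^\flat$ is quantifier-free, and its variables are free in $\varphi$. Define

$$T^*=\{\varphi:\ \mathsf K\models\varphi^\flat\}.$$

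Then $T^*$ contains every formula $\varphi\leftrightarrow\varphi^\flat$, since this translates to $\varphi^\flat\leftrightarrow\varphi^\flat$. So $T^*$ has quantifier elimination. Its quantifier-free members are exactly the quantifier-free formulas valid in $\mathsf K$. By Fact A, it therefore suffices to show that $T^*$ contains all its consequences.

We apply Fact B. The equality axioms lie in $T^*$ because they are quantifier-free. Tautological inference preserves $T^*$ because $\flat$ commutes with connectives. Two checks remain.

*The rule.* Suppose $\varphi^\flat\Rightarrow\theta^\flat$, with $y$ not free in $\theta$. If $\Diamond_y\varphi^\flat$ holds under an assignment in $A$, then $\varphi^\flat$ holds in an extension for some value of $y$. So $\theta^\flat$ holds there, and hence in $A$. Thus $\Diamond_y\varphi^\flat\Rightarrow\theta^\flat$.

*The axiom.* We have $\varphi^\flat(t/y)\Rightarrow\Diamond_y\varphi^\flat$, since the value of $t$ is a solution. It remains to see that $\varphi^\flat(t/y)$ and $(\varphi(t/y))^\flat$ are equivalent in $\mathsf K$.

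Use induction on $\varphi$. The only case that is not immediate is $\varphi=\exists z\,\theta$ with $y$ free in $\varphi$. Here $z\ne y$ and $z$ does not occur in $t$, so the value of $t$ depends neither on $z$ nor on the extension. The two formulas therefore say, respectively, that $\theta^\flat(t/y)$ and $(\theta(t/y))^\flat$ are solvable for $z$ over the given algebra. These statements agree by the induction hypothesis.

Hence $T^*$ is a model completion of the universal theory of $\mathsf K$.

### Necessity

Let $\mathsf K$ be universal, and let $T^*$ be a model completion of its theory. For quantifier-free $\delta(\bar x,\bar y)$, choose a quantifier-free $\delta'(\bar x)$ equivalent to $\exists\bar y\,\delta$ in $T^*$. Fact A gives:

**(a)** $\delta\Rightarrow\delta'$.

**(b)** If $A\in\mathsf K$ and $A\models\delta'(\bar a)$, then $\delta(\bar a,\bar y)$ has a solution in every model of $T^*$ extending $A$. In particular, it is solvable over $A$.

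*CMEP.* Take $\chi=\psi'$.

*VPP.* Take $\xi=\varphi'$. If $\varphi\Rightarrow\varepsilon(\bar x)$ and $A\models\varphi'(\bar a)$, then by (b) $\varepsilon(\bar a)$ holds in an extension of $A$, and hence in $A$.

*AP.* Let $B$ and $C$ extend $A$, with $B\cap C=A$, and extend $B$ to a model $M$ of $T^*$. A finite part of the diagram of $C$ has the form $\delta(\bar a,\bar c)$, with $\bar a$ in $A$ and $\bar c$ in $C\setminus A$. By (a), $\delta'(\bar a)$ holds in $C$, and hence in $A$. By (b), $\delta(\bar a,\bar y)$ has a solution in $M$. By compactness, $\mathrm{Th}(\mathsf K)$ together with the diagrams of $B$ and $C$ has a model, which is the required amalgam. ∎

## 3. The related theorems on varieties

From now on $\mathsf K$ is a variety. By (a) and (b), if its theory has a model completion, then $\delta'(\bar a)$ holds in $A$ exactly when $\delta(\bar a,\bar y)$ is solvable over $A$.

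For a system $\varphi(\bar a,\bar y)$ with parameters in $A$, let $A[\bar y\mid\varphi]$ be the member of $\mathsf K$ obtained by freely adjoining $\bar y$ to $A$ subject to $\varphi$. An equation holds there exactly when it follows in $\mathsf K$ from $\varphi$ and some system true in $A$.

We use a classical observation on products; compare [CV].

**Lemma 2.** *Let $\delta(\bar x)$ be quantifier-free and true of $\bar p$ in $P\in\mathsf K$. Let $\delta_{\bar p}$ be the system of those equations occurring in $\delta$ that are true of $\bar p$.*

1. *If $A\models\delta_{\bar p}(\bar a)$, then the tuple of pairs $(\bar a,\bar p)$ satisfies $\delta$ in $A\times P$.*
2. *If $\delta\Rightarrow\gamma$ for a system $\gamma(\bar x,\bar y)$, then $\delta_{\bar p}\Rightarrow\gamma$.*

*Proof.* For (1), the tuples $(\bar a,\bar p)$ and $\bar p$ satisfy the same equations of $\delta$. For (2), let $\delta_{\bar p}(\bar a)$ hold in $A\in\mathsf K$. By (1), $(\bar a,\bar p)$ satisfies $\forall\bar y\,\gamma$. Project onto $A$. ∎

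### The Ghilardi–Zawadowski criterion

We need four further properties.

* **Coherence:** finitely generated subalgebras of finitely presented algebras are finitely presented. Equivalently, VPP holds with $\xi$ a system [KM, Theorem 2.3].
* **CIP** (compact intersection): the intersection of two finitely generated congruences is finitely generated.
* **EDPC** (equationally definable principal congruences): one system defines the relation $(a_1,a_2)\in\mathrm{Cg}(a_3,a_4)$ throughout $\mathsf K$.
* **EVRP** (equational variable restriction): every system $\gamma(\bar x,y)$ has a *restriction* $\pi(\bar x)$. This is $\bot$ or a system, such that $\pi\Rightarrow\gamma$, and $\rho\Rightarrow\pi$ for every system $\rho(\bar x)$ with $\rho\Rightarrow\gamma$.

**Theorem 3** ([MR, Theorem 4.5], extending [GZ]). *Let $\mathsf K$ have CIP and EDPC. Its theory has a model completion if and only if $\mathsf K$ is coherent and has AP and EVRP.*

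*Proof of sufficiency.* By EDPC, for any systems $\alpha,\beta$ there is a system $(\alpha\supset\beta)$ in their variables such that, for all systems $\rho$,

$$\rho\mathbin{\&}\alpha\Rightarrow\beta\quad\text{if and only if}\quad\rho\Rightarrow(\alpha\supset\beta).$$

For single equations, apply EDPC in the algebra presented by $\rho$. In general, conjoin over the equations of $\beta$ and iterate over those of $\alpha$.

By Theorem 1 we need only verify CMEP. Let $\psi=\varphi\mathbin{\&}\neg\sigma_1\mathbin{\&}\cdots\mathbin{\&}\neg\sigma_m$, where $\varphi=\psi^+$. Let $\pi_i$ be the restriction of $(\varphi\supset\sigma_i)$, and let $\chi$ be the conjunction of the $\neg\pi_i$. Since $\pi_i\mathbin{\&}\varphi\Rightarrow\sigma_i$, we have $\psi\Rightarrow\chi$.

Take $A,\bar a$ as in CMEP, and put $B=A[y\mid\varphi]$. If $\sigma_i$ held in $B$, then $\rho\mathbin{\&}\varphi\Rightarrow\sigma_i$ for some system $\rho(\bar x)$ true of $\bar a$. Then $\rho\Rightarrow\pi_i$, contradicting $\chi(\bar a)$. So $\psi$ holds in $B$.

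If an equation $\varepsilon(\bar a)$ holds in $B$, then $\varphi\Rightarrow(\rho\supset\varepsilon)$ for some system $\rho(\bar x)$ true of $\bar a$. By hypothesis $\bar a$ satisfies $(\rho\supset\varepsilon)$ in $A$, and hence satisfies $\varepsilon$ there. So $A$ embeds in $B$.

*Proof of necessity.* Theorem 1 gives AP. For coherence, let $P$ be presented by the system $\varphi(\bar x,y)$ on generators $\bar p,q$, and put $\delta=\varphi'$. Then $\delta(\bar p)$ holds and $\varphi\Rightarrow\delta_{\bar p}$. By Lemma 2, $\delta_{\bar p}$ implies every equation in $\bar x$ that $\varphi$ implies.

For EVRP, given $\gamma(\bar x,y)$, put $\delta=\neg((\neg\gamma)')$, so that $\delta\Rightarrow\gamma$. Suppose a system $\rho(\bar x)$ implies $\gamma$, and let $P$ be presented by $\rho$ on generators $\bar p$. Then $\neg\gamma(\bar p,y)$ is not solvable over $P$, so $\delta(\bar p)$ holds. By Lemma 2,

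$$\rho\Rightarrow\delta_{\bar p}\Rightarrow\gamma.$$

Only finitely many systems $\pi_1,\dots,\pi_n$ arise as $\delta_{\bar p}$ in this way. If there are none, $\bot$ is a restriction of $\gamma$.

Otherwise, work in the free algebra on $\bar x$ and infinitely many further variables, including $y$. By CIP, the intersection of the congruences generated by the $\pi_i$ is generated by a system $\pi(\bar x,\bar z)$. Permuting the further variables preserves this intersection, so we may assume $y\notin\bar z$. Now $\pi_i\Rightarrow\pi\Rightarrow\gamma$ for every $i$. Substituting a constant for each variable in $\bar z$ gives a restriction of $\gamma$. ∎

### Guarded deduction

The variety has a *guarded deduction theorem* if there are systems $\gamma(x_1,\dots,x_4,\bar z)$ and $\varphi(x_1,\dots,x_4,\bar z)$ with the following properties. For all terms $\bar t=(t_1,\dots,t_4)$, systems $\rho$ and equations $\varepsilon$ not involving $\bar z$:

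**(G1)** $\rho\mathbin{\&}(t_3\approx t_4)\Rightarrow t_1\approx t_2$ if and only if $\rho\mathbin{\&}\gamma(\bar t,\bar z)\Rightarrow\varphi(\bar t,\bar z)$.

**(G2)** $\rho\mathbin{\&}\gamma(\bar t,\bar z)\Rightarrow\varepsilon$ if and only if $\rho\Rightarrow\varepsilon$.

The next result is [MR, Theorem 5.7], without its hypothesis of congruence extension.

**Theorem 4.** *If $\mathsf K$ is congruence distributive, has a guarded deduction theorem, and its theory has a model completion, then $\mathsf K$ has EDPC.*

*Proof.* Write $R(\bar a)$ for $(a_1,a_2)\in\mathrm{Cg}_A(a_3,a_4)$. By (G2), $B=A[\bar z\mid\gamma(\bar a,\bar z)]$ extends $A$. By (G1), $R(\bar a)$ holds exactly when $\varphi(\bar a,\bar z)$ holds in $B$. By the universal property of $B$, this means that $(\gamma\mathbin{\&}\neg\varphi)(\bar a,\bar z)$ is not solvable over $A$. So a quantifier-free formula $\delta$ defines $R$.

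Homomorphisms preserve $R$, and so do finite products. To see the latter, let $\bar a$ lie in $A_1\times A_2$ with both projections satisfying $R$. Let $\kappa_1,\kappa_2$ be the projection kernels, and put $\theta=\mathrm{Cg}(a_3,a_4)$. By distributivity,

$$(a_1,a_2)\in(\theta\vee\kappa_1)\cap(\theta\vee\kappa_2)=\theta.$$

For each equation occurring in $\delta$ but not implied by $\delta$, choose a tuple that satisfies $\delta$ and refutes that equation. Let $\bar p$ be the product of these tuples, taken in the trivial algebra if there are none. Then $\delta(\bar p)$ holds and $\delta\Rightarrow\delta_{\bar p}$. Conversely, $\delta_{\bar p}\Rightarrow\delta$ by Lemma 2(1) and projection. So the system $\delta_{\bar p}$ defines $R$. ∎

### Hamiltonian varieties

A variety of pointed residuated lattices, with monoid unit $e$, is *Hamiltonian* if it satisfies $(x\wedge e)^k y\approx y(x\wedge e)^k$ for some $k\ge1$. Put $a\equiv b=(a\backslash b)\wedge(b\backslash a)\wedge e$. We use Galatos's description of principal congruences in such a variety [G]:

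$$(a,b)\in\mathrm{Cg}(c,d)\quad\text{if and only if}\quad(c\equiv d)^n\le(a\equiv b)\text{ for some }n.\tag{$*$}$$

**Theorem 5** ([MR, Theorem 6.6]). *The theory of a Hamiltonian variety has a model completion if and only if the variety is coherent and has EDPC, AP and EVRP.*

*Proof.* By Theorem 3, it suffices to show that CIP always holds and that a model completion forces EDPC. Below, $u,v\le e$. Note that $(u\equiv e)=u$.

*CIP.* We have $\mathrm{Cg}(a,b)=\mathrm{Cg}(a\equiv b,e)$ and $\mathrm{Cg}(u,e)\vee\mathrm{Cg}(v,e)=\mathrm{Cg}(u\wedge v,e)$. So every finitely generated congruence has the form $\mathrm{Cg}(u,e)$. Expanding the product gives $(u\vee v)^{2n}\le u^n\vee v^n$. Hence, by $(*)$,

$$\mathrm{Cg}(u,e)\cap\mathrm{Cg}(v,e)=\mathrm{Cg}(u\vee v,e).$$

*EDPC.* Following [GP] and [MR], consider the condition

$$v\le z,\qquad u\vee z=e,\qquad z\ne e.$$

If $u^n\le v$ for some $n$, it is not solvable over $A$. Indeed, a solution would satisfy $e=(u\vee z)^n\le u^n\vee z=z\le e$.

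If there is no such $n$, then $\theta=\mathrm{Cg}(u,e)$ does not identify $v$ with $e$. So $z=(e,v/\theta)$ is a solution in $A\times A/\theta$, in which $A$ embeds by $a\mapsto(a,a/\theta)$.

Given a model completion, the relation "$u^n\le v$ for some $n$" is therefore first-order definable. The powers $u^n$ decrease, so by compactness a single exponent $N$ works throughout the variety. Then $(*)$ with $n=N$ defines principal congruences by an equation. ∎
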